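# The dimension of the Apollonian gasket, and of Kleinian limit sets, in nearly cubic time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $n$ digits of the Hausdorff dimension of the Apollonian gasket can be computed rigorously in $O(n^3\log n)$ bit operations. The algorithms of Vytnova–Wormell and De Leo take $n^{6+o(1)}$. We prove the same bound for the limit set of every finitely generated Kleinian group with algebraic entries, allowing cusps of both ranks. No proof is computer-assisted.

## 1. Introduction

Let $\delta_A=1.3056867280\ldots$ be the Hausdorff dimension of the Apollonian gasket.

**Previous results.** Boyd [Bd] proved $1.300197<\delta_A<1.314534$. McMullen [Mc] and Bai–Finch [BF] gave non-rigorous values. Vytnova and Wormell [VW] introduced a rigorous method that works to any precision, and certified 128 decimals. De Leo [DL] reduced its memory and running time and certified 259 decimals, the current record.

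For $n$ digits, both papers use order $n^2$ unknowns and order $n$ Euler–Maclaurin nodes. By the authors' counts, one application of the discretised transfer operator takes order $n^5$ multiplications of $n$-digit numbers ([VW, §7.1], [DL, §3.1]). With fast multiplication this is $n^{6+o(1)}$ bit operations.

Vytnova and Wormell expect their method to extend to other parabolic fractals, and De Leo treats one more circle packing by a separate error analysis. Polynomial-time algorithms for continued-fraction Cantor sets are due to Hensley [He] and Lhote [Lh]. I know of no earlier polynomial bound covering all geometrically finite Kleinian groups.

**New results.** Time means bit operations on a multitape Turing machine.

**Theorem 1.** *There is a deterministic algorithm which, given $n$, outputs a rational interval of length $2^{-n}$ containing $\delta_A$, in time $O(n^3\log n)$.*

Call a complex number *easy* if it can be computed to within $2^{-n}$ in time $O(n^3)$. Easy numbers form a field that is closed under conjugation and contains the algebraic numbers.

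**Theorem 2.** *Let $\Gamma<\mathrm{PSL}_2(\mathbb C)$ be a discrete group generated by finitely many matrices with easy entries. Then the Hausdorff dimension of its limit set can be computed to within $2^{-n}$ in time $O_\Gamma(n^3\log n)$.*

Theorem 1 halves the exponent. The test functions of [VW, DL] occupy order $n^3$ bits, so our total time is within a logarithm of the time needed to write one down.

**Scope.** I have not run the algorithm and report no new decimals, so the numerical record remains De Leo's. The improvement is in the proved cost at every precision and in the class of sets covered. Each algorithm contains finitely many built-in constants, independent of $n$, whose existence is proved but whose size is not estimated. For the gasket, Proposition 7 certifies the output without trusting them.

**Method and credit.** We work in the monomial basis of [BF]. There are four ingredients.

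1. A smoothing equation can be solved at a constant multiple of the cost of evaluating it (§2). Mixed-precision refinement is used in [DL]. We recurse on precision and degree together, as in multigrid methods.
2. The whole infinite sum at a cusp is one convolution (§3).
3. The kernel of that convolution solves a duplication equation, which replaces Euler–Maclaurin summation (§3). A similar renormalisation of lattice sums appears in [BG].
4. Every geometrically finite group has a coding of the required form (§6).

## 2. Solving smoothing equations

Put $T(n)=n^3\log n$. Let $X$ be the Banach algebra of power series $F(z,w)=\sum F_{jk}z^jw^k$ with $\|F\|=\sum|F_{jk}|<\infty$. The letters $Y,Y'$ denote finite $\ell^1$-sums of copies of $X$ and $\mathbb C$.

The projection $\Pi_N$ keeps the coefficients with $j,k\le N$, and is the identity on each copy of $\mathbb C$. An *$N$-array* is a vector $y=\Pi_Ny$ with coordinates in $2^{-N}\mathbb Z[i]$. It is also an $N'$-array for every $N'\ge N$. If its norm is bounded, it occupies $O(N^3)$ bits.

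A bounded holomorphic map $\Phi$ from an open set $U\subset Y$ to $Y'$ is **fast** if:

- **(F1)** There are $C$ and $\theta<1$ such that $\|\Phi(x)-\Pi_N\Phi(x')\|\le C\theta^N$ whenever $x,x'\in U$ and $\Pi_Nx=\Pi_Nx'$.
- **(F2)** Given $n$ and an $n$-array $x\in U$, one can compute an $O(n)$-array within $2^{-n}$ of $\Phi(x)$ in time $O(T(n))$.

**Lemma 3.** *Let $\Phi(x,s)$ be a fast map from a neighbourhood of $(x_0,s_0)\in Y\times\mathbb C$ to $Y$. Suppose that $\Phi(x_0,s_0)=x_0$ and that $I-D_x\Phi(x_0,s_0)$ is injective. Then $x=\Phi(x,s)$ has a solution $x(s)$ with $x(s_0)=x_0$ that is fast on a disc about $s_0$.*

**Proof.** *Step 1: truncation.* By (F1), $\|(I-\Pi_N)\Phi\|\le C\theta^N$. Also, $\Phi$ changes by at most $2C\theta^N$ when its argument moves along $\ker\Pi_N$. By Cauchy's estimate, near $(x_0,s_0)$ the derivative $K=D_x\Phi$ satisfies
$$\|(I-\Pi_N)K\|+\|K(I-\Pi_N)\|=O(\theta^N).\tag{1}$$
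So $K$ is compact, and $I-K$ is invertible at $(x_0,s_0)$. The implicit function theorem gives $x(s)$. From now on put
$$K=D_x\Phi(x(s),s),\qquad G=K(I-K)^{-1}=(I-K)^{-1}K,$$
so that $(I-K)^{-1}=I+G$. Fix a small disc about $s_0$; all error constants below are uniform on it. The operator $G$ also satisfies (1), and $\|(I-\Pi_N)x(s)\|=O(\theta^N)$. The latter is (F1) for $x(s)$.

Let $[y]_m$ be the $cm$-array obtained from $\Pi_{cm}y$ by rounding real and imaginary parts towards zero. If the integer $c$ is large, then for all $m\ge1$ and $\|b\|\le1$,
$$\|G(b-[b]_m)\|\le2^{-4m},\qquad \|[y]_m-u\|\le\|y-u\|+2^{-4m}\quad\text{for }u\in\{x(s),Gb\}.\tag{2}$$

*Step 2: a linear solver.* We construct a procedure $\mathrm{Solve}_m$. Its inputs are $cm$-arrays $b,\tilde x,\tilde s$, where $\|b\|\le1$ and $\tilde x,\tilde s$ are within $2^{-2m}$ of $x(s),s$. It returns a $cm$-array within $2^{-m}$ of $Gb$. Assume for now that $m>m_0$, a large constant, and put $m'=\lceil2m/3\rceil$.

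Let $h=2^{-2m}$. For bounded $v$,
$$Kv=\frac{\Phi(\tilde x+hv,\tilde s)-\Phi(\tilde x,\tilde s)}{h}+O(h).$$
Evaluating $\Phi$ to within $h^2$, we can therefore apply $K$ to a bounded $O(m)$-array with error $O(h)$ in time $O(T(m))$.

Now proceed as follows, applying $[\,\cdot\,]_{m'}$ to all arguments before each recursive call.

1. Call $\mathrm{Solve}_{m'}$ to obtain $y=Gb+O(2^{-m'})$.
2. The residual $\rho=K(b+y)-y=(I-K)(Gb-y)$ is $O(2^{-m'})$. Compute $\tilde\rho=\rho+O(h)$.
3. Take a power of two $\eta=O(2^{-m'})$ with $\eta\ge\max(\|\tilde\rho\|,2^{-m'})$. Call $\mathrm{Solve}_{m'}$ to obtain $y'=G(\tilde\rho/\eta)+O(2^{-m'})$.
4. Return $[y+\tilde\rho+\eta y']_m$.

Since $Gb=y+\rho+G\rho$, estimate (2) shows that the error is $O(2^{-2m'})=O(2^{-4m/3})$. This is at most $2^{-m}$ if $m_0$ is large. The time satisfies
$$S(m)\le2S(\lceil2m/3\rceil)+O(T(m)).$$
As $2(2/3)^3<1$, we get $S(m)=O(T(m))$.

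*Step 3: Newton's method.* Suppose $m\ge m_0$ and $\|\tilde x-x(s)\|\le2^{-2m}$. Then $\rho=\Phi(\tilde x,s)-\tilde x$ is $O(2^{-2m})$, and Taylor's formula gives
$$x(s)=\tilde x+\rho+G\rho+O(2^{-4m}).$$
Compute $\rho$ to within $O(2^{-4m})$, rescale it as above, call $\mathrm{Solve}_m$, and round the resulting sum by $[\,\cdot\,]_m$. In time $O(T(m))$ this gives $x(s)$ with error $O(2^{-3m})$. If $m_0$ is large, the error is at most $2^{-2\lceil4m/3\rceil}$.

Repeat with $\lceil4m/3\rceil$ in place of $m$ until $m\ge n$. The costs grow geometrically, so their sum is $O(T(n))$.

*Step 4: initial data.* The choice of $m_0$ depended only on the uniform error constants. Now shrink the disc. By continuity and Step 1, one fixed finite dyadic matrix is within $2^{-m_0-1}$ of $G$ in operator norm throughout the smaller disc. Likewise, one fixed array is within $2^{-2m_0}$ of $x(s)$. The matrix, followed by rounding, implements $\mathrm{Solve}_m$ for $m\le m_0$. The array starts Step 3. ∎

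## 3. Applying the transfer operator

Let $\mathbb D$ be the open unit disc. A series $F\in X$ is determined by its restriction $F^\Delta(z)=F(z,\bar z)$, $z\in\overline{\mathbb D}$.

A Möbius map $g$ is *strict* if $g(\overline{\mathbb D})\subset\mathbb D$. For $R>1$ it is *$R$-strict* if it maps $\{|z|\le R\}$ into $\{|z|\le1/R\}$. Every strict map is $R$-strict for some $R$, and compositions of $R$-strict maps are $R$-strict.

Write a strict map as $g(z)=(az+b)/(1+cz)$, and let $\bar g$ have the conjugate coefficients. Define
$$C_{g,s}F(z,w)=|g'(0)|^s(1+cz)^{-s}(1+\bar cw)^{-s}F(g(z),\bar g(w)).$$
Then $(C_{g,s}F)^\Delta=|g'|^s\,F^\Delta\circ g$, and hence $C_{g\circ h,s}=C_{h,s}C_{g,s}$.

If $g$ is $R$-strict, then $|c|<1/R$. Cauchy's estimate on the bidisc of radius $\sqrt R$ gives
$$\bigl|\bigl(C_{g,s}(z^jw^k)\bigr)_{pq}\bigr|\le C\,|g'(0)|^{\operatorname{Re}s}R^{-(j+k+p+q)/2},\tag{3}$$
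where $C$ depends only on $R$ and a bound for $|s|$.

Call a family of operators $A_s$ *fast at $s_0$* if $(F,s)\mapsto A_sF$ is fast for $F$ in any ball and $s$ near $s_0$. Finite sums and products of such families are fast. By (3), a sum $\sum_gC_{g,s}$ over $R$-strict maps is holomorphic and satisfies (F1), provided $\sum_g|g'(0)|^s<\infty$ for real $s$ near $s_0$. So only (F2) needs proof below.

**Lemma 4.** *If $g$ is strict with easy coefficients, then $C_{g,s}$ is fast at every real $s_0$.*

**Proof.** Let $F$ be an $n$-array. By (3), it suffices to compute $\Pi_NC_{g,s}F$ for a suitable $N$ with $n\le N=O(n)$.

We use two operations on square tables of side $O(n)$ whose entries have size $2^{O(n)}$ and $O(n)$ fractional bits.

- An entrywise product takes $O(n^2)$ multiplications of $O(n)$-bit integers.
- A convolution takes $O(1)$ multiplications of $O(n^3)$-bit integers, by Kronecker substitution.

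Since $m$-bit integers can be multiplied in time $O(m\log m)$ [HH], both cost $O(T(n))$. A fixed number of these operations amplifies absolute errors by at most $2^{O(n)}$, so $O(n)$ guard bits suffice. The multiplier tables below are products of one-variable tables of powers, factorials and binomial coefficients. These, and the scalar $|g'(0)|^s$, can be computed within the same time.

Put $\omega_j=j!/N^j$, so that $e^{-N}\le\omega_j\le4^N$ for $0\le j\le2N$. For a polynomial $f=\sum_{j\le N}f_jz^j$, the coefficient of $z^p$ in $f(z+\alpha)$ is
$$\frac1{\omega_p}\sum_{j\ge p}(\omega_jf_j)\,\frac{\alpha^{j-p}}{\omega_{j-p}}.$$
So a shift by a fixed easy number is one convolution between two entrywise products, as in [ASU]. The same holds for a shift of both variables, with product weights.

If $c=0$, a shift and a scaling finish the proof. Otherwise write $g(z)=\alpha+\beta/(1+cz)$. Then
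$$f(g(z))=(1+cz)^{-N}f^*(1+cz),\qquad f^*(u)=u^Nf(\alpha+\beta/u).$$
The polynomial $f^*(1+cz)$ is obtained from $f$ by a shift, a scaling, a reversal of coefficients, another shift and another scaling. Do this to $F$ in both variables, with conjugate constants for $w$. Finally multiply by the truncated series of
$$|g'(0)|^s(1+cz)^{-N-s}(1+\bar cw)^{-N-s},$$
whose coefficients are $2^{O(n)}$. ∎

An *index set* $Q\subset\mathbb C$ is $\mathbb Z_{\ge0}\tau$ or $\mathbb Z\tau$ (rank $r=1$), or a lattice $\mathbb Z\tau_1+\mathbb Z\tau_2$ (rank $r=2$), with easy nonzero generators. In each case there is a set $M$ of $2^r$ elements such that
$$Q=\bigsqcup_{\mu\in M}(\mu+2Q).$$
A **cusp family** of rank $r$ is a family of strict maps
$$\varphi_\lambda(z)=a(b(z)+\lambda),$$
indexed by all but finitely many $\lambda\in Q$. Here $a,b$ are Möbius maps with easy coefficients, $a(\infty)\in\mathbb D$, and $b$ has no pole in $\overline{\mathbb D}$.

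**Lemma 5.** *The maps of a cusp family are $R$-strict for a common $R$, and $|\varphi_\lambda'(0)|\asymp|\lambda|^{-2}$ as $\lambda\to\infty$. The operator $\sum_\lambda C_{\varphi_\lambda,s}$ is fast at every $s_0>r/2$.*

**Proof.** *Normalisation.* Replace $a(u),b,Q$ by $a(u/t),tb,tQ$ for a small rational $t>0$. We may then assume that $b$ is strict and $M\subset\mathbb D$. Choose an integer $\kappa$ so large that $g(u)=a(\kappa/u)$ is strict.

Choose $R_0>2\kappa+2$ so that $\Omega=\{\lambda\in Q:|\lambda|>R_0\}$ avoids the omitted indices. For $\lambda\in\Omega$, the map $\iota_\lambda(z)=\kappa/(z+\lambda)$ is $2$-strict, and
$$\varphi_\lambda=g\circ\iota_\lambda\circ b.$$
This proves the first sentence of the lemma. By Lemma 4, it remains to show that $H_s=\sum_{\lambda\in\Omega}C_{\iota_\lambda,s}$ is fast.

*The kernel.* Put
$$e_\lambda=\kappa^{-s}C_{\iota_\lambda,s}1=|\lambda|^{-2s}(1+z/\lambda)^{-s}(1+w/\bar\lambda)^{-s},\qquad E=\sum_{\lambda\in\Omega}e_\lambda\in X.$$
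Since $e_\lambda^\Delta(z)=|z+\lambda|^{-2s}$, we have
$$e_{\mu+2\lambda}(z,w)=4^{-s}e_\lambda\Bigl(\frac{z+\mu}2,\frac{w+\bar\mu}2\Bigr).$$
The set $\Omega'=\bigsqcup_{\mu\in M}(\mu+2\Omega)$ is a cofinite subset of $\Omega$. Therefore
$$E=B_sE+\sum_{\lambda\in\Omega\setminus\Omega'}e_\lambda,\qquad B_sF=4^{-s}\sum_{\mu\in M}F\Bigl(\frac{z+\mu}2,\frac{w+\bar\mu}2\Bigr).\tag{4}$$
The maps $(z+\mu)/2$ are strict, so by Lemma 4 the right side of the equation for $E$ is a fast function of $(E,s)$. These maps have norm less than $1$ in the algebra $X$, so
$$\|B_s\|\le2^{r-2\operatorname{Re}s}<1.$$
Thus (4) has a unique solution, and Lemma 3 shows that $s\mapsto E$ is fast near $s_0$.

*The convolution.* Write $(s)_j=s(s+1)\cdots(s+j-1)$. Direct differentiation gives
$$C_{\iota_\lambda,s}(z^jw^k)=\frac{\kappa^s(-\kappa)^{j+k}}{(s)_j(s)_k}\,\partial_z^j\partial_w^ke_\lambda .$$
Take $N$ and $\omega_j$ as in Lemma 4, and put $\sigma_j=(s)_j/N^j$. Summing over $\lambda$, we obtain, for an $n$-array $F$ and $p,q\le N$,
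$$(H_sF)_{pq}=\frac{\kappa^s}{\omega_p\omega_q}\sum_{j,k\le n}\frac{(-\kappa)^{j+k}F_{jk}}{\sigma_j\sigma_k}\;\omega_{j+p}\,\omega_{k+q}\,E_{j+p,k+q}.\tag{5}$$
After reversing indices, this is one convolution together with entrywise products. Since $\operatorname{Re}s\ge1/2$, we have $|\sigma_j|\ge2^{-j}\omega_j$, so all multipliers are $2^{O(n)}$. Hence $E$ is needed only to $O(n)$ bits, and the total time is $O(T(n))$. ∎

## 4. Möbius systems

A **system** is a directed graph with a finite vertex set $V$, in which each edge $e$ carries a strict map $\varphi_e$ with easy coefficients. The edges from one vertex to another must consist of finitely many single edges and finitely many cusp families. Let $r$ be the largest rank of a family, with $r=0$ if there is none.

For a path $\pi=e_1\cdots e_l$, put $\varphi_\pi=\varphi_{e_1}\circ\cdots\circ\varphi_{e_l}$. Define
$$Z_l(s)=\sum_{|\pi|=l}|\varphi_\pi'(0)|^s,\qquad \delta=\inf\Bigl\{s>0:\sum_lZ_l(s)<\infty\Bigr\}.$$
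We call $\delta$ the *exponent* of the system.

All the maps are $R$-strict for a common $R$. Uniformly in $\pi$ and $z\in\overline{\mathbb D}$,
$$|\varphi_\pi'(z)|\asymp|\varphi_\pi'(0)|,\qquad|\varphi_\pi'(z)|\le CR^{-2|\pi|}.\tag{6}$$
The first estimate holds because the pole of $\varphi_\pi$ lies outside $\{|z|\le R\}$. The second holds because, by Schwarz–Pick, each edge map contracts the hyperbolic metric of $\{|z|<R\}$ by the factor $R^{-2}$.

Suppose the graph is strongly connected and has an edge. For $s>r/2$, the pressure $P(s)=\lim_l\frac1l\log Z_l(s)$ then exists and is finite, by (6). It is convex, hence continuous, and
$$P(s+t)\le P(s)-t\log R^2\qquad(t\ge0).\tag{7}$$
So a number $s>r/2$ is the exponent if and only if $P(s)=0$.

**Proposition 6.** *If $\delta>r/2$, then $\delta$ can be computed to within $2^{-n}$ in time $O(T(n))$.*

**Proof.** Every path consists of at most $|V|$ paths inside strongly connected components, joined by single edges. By (6), for $s>r/2$ the series $\sum Z_l(s)$ converges if and only if it converges on each component. Some component therefore has exponent $\delta$. Restrict to it, so that $P(\delta)=0$.

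On $X^V$ define
$$(L_sF)_v=\sum_{u}\sum_{e:u\to v}C_{\varphi_e,s}F_u .$$
By Lemmas 4 and 5, $L_s$ is fast at $\delta$. Restriction to $w=\bar z$ turns it into the usual transfer operator $\mathcal L_s$ on $C(V\times\overline{\mathbb D})$, which is positive for real $s$. We prove three standard Perron–Frobenius facts.

*(i) There is a positive fixed vector.* The Schauder–Tychonoff theorem gives a probability measure $\nu$ with $\mathcal L_\delta^*\nu=\beta\nu$ and $\beta>0$. By connectivity, $\nu$ charges every $\{v\}\times\overline{\mathbb D}$. By (6),
$$\beta^l=\int\mathcal L_\delta^l1\,d\nu\asymp Z_l(\delta).$$
Hence $\beta=1$ and $Z_l(\delta)$ is bounded.

By (3), $L_\delta$ is compact and its powers are bounded. So the averages $\frac1l\sum_{i=1}^lL_\delta^i1$ have a limit point $F_*=L_\delta F_*$. The function $h=F_*^\Delta$ is nonnegative with $\int h\,d\nu=1$. By (6), on each disc it is either positive or identically zero. Connectivity gives $h>0$ everywhere.

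*(ii) The fixed space of $L_\delta$ is $\mathbb CF_*$.* Let $f=\mathcal L_\delta f$ be real and continuous. The value of $f/h$ at $(v,z)$ is an average, with positive weights, of its values at the points $(u,\varphi_e(z))$ for $e:u\to v$. So the sets where $f/h$ is maximal and minimal are both invariant under these maps.

By connectivity, both sets meet a common disc. Applying long paths and (6), they come arbitrarily close to each other. Thus $f/h$ is constant. For a fixed vector $F\in X^V$, apply this to the real and imaginary parts of $F^\Delta$.

*(iii) With $L'=\partial_sL_s|_{s=\delta}$, we have $\int(L'F_*)^\Delta d\nu<0$.* The product rule gives
$$l\int(L'F_*)^\Delta d\nu=\int\partial_s(\mathcal L_s^lh)\big|_{s=\delta}\,d\nu .$$
For large $l$ the right side is negative, since every $\log|\varphi_\pi'|$ is then negative by (6).

Now fix $v_0\in V$ and rescale $F_*$ so that $(F_*)_{v_0}(0,0)=1$. The fast map
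$$\Phi(F,s)=\bigl(L_sF,\ s+1-F_{v_0}(0,0)\bigr)$$
fixes $(F_*,\delta)$. A vector $(F,t)$ in the kernel of $I-D\Phi(F_*,\delta)$ satisfies
$$F-L_\delta F=tL'F_*,\qquad F_{v_0}(0,0)=0.$$
Integrating against $\nu$ gives $t=0$ by (iii), and then $F=0$ by (ii). Lemma 3, with a dummy parameter, computes $(F_*,\delta)$ in time $O(T(n))$. ∎

## 5. The Apollonian gasket

**Proof of Theorem 1.** Let
$$A(u)=\frac{(\sqrt3-1)u+1}{-u+\sqrt3+1}.$$
By [MU] and [VW, Lemma 2.1 and Proposition 2.3], $\delta_A$ is the zero of the pressure of the maps $u\mapsto A(e^{\pm2\pi i/3}A^m(u))$, $m\ge0$.

Use the coordinate
$$x=\frac{\sqrt3}2\cdot\frac{1+u}{1-u}-2.$$
The map $A$ becomes $x\mapsto x+1$, and the rotations become $x\mapsto-2\pm\frac i2+(x+2\pm\frac i2)^{-1}$. So the maps of the system become
$$\varphi_k^\pm(x)=-1\pm\frac i2+\frac1{x+k\pm i/2},\qquad k\ge2.\tag{8}$$

Put $t=1/(k^2-2)$, so that $kt\le1$. The image of $\{|x|\le3/2\}$ under $\varphi_k^\pm$ is the disc of radius $3t/2$ with centre
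$$-1\pm\tfrac i2+t\bigl(k\mp\tfrac i2\bigr)=(1-kt)\bigl(-1\pm\tfrac i2\bigr)\pm\tfrac i2(k-1)t .$$
Every point of it has modulus at most
$$\tfrac{\sqrt5}2(1-kt)+\tfrac12(k+2)t\le\tfrac{\sqrt5}2,$$
because $k+2\le\sqrt5\,k$.

After the scaling $x=(3\sqrt5/4)^{1/2}z$, the maps (8) are therefore $R$-strict with $R^2=3/\sqrt5$. They form two cusp families of rank one at a single vertex. The changes of coordinate alter $Z_l(s)$ only by bounded factors, so they preserve the pressure. The exponent is thus $\delta_A>1/2$, and Proposition 6 applies. ∎

The output can also be checked afterwards, by the min–max principle of [PV, VW].

**Proposition 7.** *For this system, let $s>1/2$ and let $f>0$ be continuous on $\overline{\mathbb D}$. If $|\mathcal L_sf-f|\le\eta f$ with $\eta\le1/2$, then $|s-\delta_A|\le5\eta$.*

**Proof.** Iteration gives $(1-\eta)^lf\le\mathcal L_s^lf\le(1+\eta)^lf$. Hence $|P(s)|\le-\log(1-\eta)\le1.39\,\eta$. By (7), $|P(s)|\ge|s-\delta_A|\log(3/\sqrt5)\ge0.29\,|s-\delta_A|$. ∎

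For the computed pair $(F,s)$, with $s$ replaced by its real part, take $f=\operatorname{Re}F^\Delta$ and $\eta=\|L_sF-F\|/\min f$. Since $h>0$, this $\eta$ is $O(2^{-n})$ for large $n$. The residual costs one more application of $L_s$. The kernel $E$ used there is certified by its own residual in (4), because $\|B_s\|\le2^{1-2s}<1$.

## 6. Kleinian groups

### 6.1 Reductions and quoted results

If $\Gamma$ is elementary, the dimension is $0$. If it is finitely generated and geometrically infinite, the dimension is $2$ [BJ]. By Selberg's lemma we may pass to a torsion-free subgroup of finite index, which has the same limit set. So assume that $\Gamma$ is non-elementary, torsion-free and geometrically finite.

Fix a point $o$ in the convex hull $\mathcal C\subset\mathbb H^3$ of the limit set, and put $\ell(\gamma)=d(o,\gamma o)$. Let the groups $P_i$ represent the finitely many conjugacy classes of maximal parabolic subgroups. Each is isomorphic to $\mathbb Z$ or $\mathbb Z^2$ and is the full stabiliser of its fixed point $\xi_i$. Consequently
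$$\gamma^{-1}P_i\gamma\cap P_j\ne\{1\}\ \Longrightarrow\ i=j\text{ and }\gamma\in P_i.\tag{9}$$
Let $r$ be the largest rank of a $P_i$, or $0$ if there is none. We use three classical results.

- The dimension of the limit set is the exponent of convergence $\delta_\Gamma$ of $\sum_\gamma e^{-s\ell(\gamma)}$ [Su].
- We have $\delta_\Gamma>r/2$ [Be].
- The group $\Gamma$ is hyperbolic relative to the $P_i$ [Bw].

Fix a finite symmetric generating set $S$, with word metric $d_S$. Use the alphabet
$$\mathcal A=S\sqcup\bigsqcup_i(P_i\setminus\{1\}),$$
and let $|\gamma|$ be word length in $\mathcal A$. View words as paths from $1$ in the Cayley graph for $\mathcal A$. A $P_i$-letter starting at the vertex $\gamma$ *lies in* the coset $\gamma P_i$. Call a word *simple* if no two of its parabolic letters lie in the same coset. Geodesic words are simple.

**Bounded coset penetration** [Os, Theorem 3.23]. *For given quasigeodesic constants there is an integer $\varepsilon\ge1$ such that any two simple quasigeodesic words representing the same element satisfy the following.*

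- **(B1)** *Each vertex of one is within $d_S$-distance $\varepsilon$ of a vertex of the other.*
- **(B2)** *A letter of one with $S$-length greater than $\varepsilon$ lies in the same coset as a letter of the other.*
- **(B3)** *If letters of the two words lie in the same coset, their initial vertices are within $d_S$-distance $\varepsilon$, and so are their terminal vertices.*

The next lemma is a standard consequence. We include a proof.

**Lemma 8.** *There is $C_0$ such that $|\gamma\gamma'|=|\gamma|+|\gamma'|$ implies $\ell(\gamma\gamma')\ge\ell(\gamma)+\ell(\gamma')-C_0$.*

**Proof.** Choose an invariant family of open horoballs at the parabolic points, at distance at least $1$ from each other and from $o$. They are the horoballs $\gamma B_i$, indexed by the cosets $\gamma P_i$. By geometric finiteness, $\Gamma$ acts cocompactly on their complement in $\mathcal C$, and $P_i$ acts cocompactly on $\mathcal C\cap\partial B_i$.

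Let $\sigma=[o,\gamma\gamma'o]$. For $x\in\sigma$, let $t(x)$ be the length of the part of $[o,x]$ outside the horoballs. Extend $t$ to a $1$-Lipschitz function on $\mathbb H^3$ by nearest-point projection to $\sigma$. We claim that
$$|t(go)-t(gao)|\le C\qquad(g\in\Gamma,\ a\in\mathcal A).\tag{10}$$
This is clear for $a\in S$. For $a\in P_i$, the segment $[go,gao]$ lies in a bounded neighbourhood of $gB_i$. By thinness of quadrilaterals, so does the segment between the two projections, apart from end pieces of bounded length. A geodesic spends bounded time in a bounded neighbourhood of a horoball but outside the horoball. This proves (10).

Cut $\sigma$ where it enters or leaves a horoball. Cut the parts outside the horoballs into pieces of length between $1$ and $2$, allowing the first and last piece of $\sigma$ to be shorter. Assign to each cut point $x$ an element $g_x$ with $d(g_xo,x)\le C$. Take $1$ and $\gamma\gamma'$ at the ends, and take $g_x$ in the corresponding coset at each entry or exit point.

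Join consecutive elements by at most one parabolic letter across a horoball, and by an $S$-word of bounded length otherwise. The resulting word is simple, because $\sigma$ crosses each horoball at most once. Along a subword of length $m$, the function $t$ increases by at least $m/C-C$. So by (10) the word is a quasigeodesic with uniform constants.

Its vertices move $o$ to within bounded distance of $\sigma$. By (B1), the same holds for every geodesic word for $\gamma\gamma'$. One such word passes through $\gamma$, and the lemma follows. ∎

### 6.2 An automaton

Related automata appear in [NS], in [Du] (unique codes by relative geodesics), and in [We] (cofinite sets of parabolic labels). We need the last two features together. The proof uses the fellow-traveller technique of [NS].

Give each $P_i$ a translation-invariant total order, and extend these orders to $\mathcal A$. By (B1), each element has finitely many geodesic words. Call the lexicographically first one *normal*. Subwords of normal words are normal.

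**Lemma 9.** *There is a deterministic automaton with finitely many states whose paths from the initial state spell exactly the normal words. For each $i$, all but finitely many letters of $P_i$ induce the same partial map on states.*

**Proof.** Add a padding letter $*$ representing $1$, and fix a constant $D$. Say that a word $w=a_1\cdots a_m$ is *beaten* if there is a word $u=b_1\cdots b_m$ over $\mathcal A\cup\{*\}$ such that:

- $u$ and $w$ represent the same element;
- every difference $d_j=(a_1\cdots a_j)^{-1}b_1\cdots b_j$ has $S$-length at most $D$;
- $u$ contains $*$, or precedes $w$ lexicographically.

*Claim. For suitable $D$, a word is normal if and only if it has no beaten prefix and no two consecutive letters from the same $P_i$.*

Necessity is clear. Conversely, take a non-normal word without such consecutive letters, and let $w=a_1\cdots a_m$ be its shortest non-normal prefix. Denote its vertices by $g_j$. We show that $w$ is beaten.

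Since $a_1\cdots a_{m-1}$ is geodesic, $w$ is a $(1,2)$-quasigeodesic. It is also simple. Indeed, if $a_j$ with $j<m$ shared a coset with $a_m$, then $|g_{j-1}^{-1}g_{m-1}|\le1$. This forces $j=m-1$, which is excluded.

Let $u=b_1\cdots b_l$ be the normal word for $g_m$, so that $m-2\le l\le m$. Suppose $a_j$ and $b_{j'}$ share a coset. Their four endpoints are then mutually within $\mathcal A$-distance $1$.

- If $j<m$ or $l=m$, these endpoints have lengths $j-1,j,j'-1,j'$, so $j=j'$.
- If $j=m$, the coset contains the endpoint of $u$, so $j'=l$.

Insert $m-l$ letters $*$ into $u$. Put them just before $b_l$ if $b_l$ shares a coset with $a_m$, and at the end otherwise. Letters sharing a coset now occupy equal positions. Denote the vertices of the padded word by $h_j$.

Let $J$ be the set of indices of endpoints of these paired letters. By (B3), $d_S(g_j,h_j)\le\varepsilon$ for $j\in J$. By (B2), all unpaired letters have $S$-length at most $\varepsilon$.

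If $j$ is within $\varepsilon+2$ of $J$, moving to the nearest index in $J$ crosses only unpaired letters. Hence
$$d_S(g_j,h_j)\le D:=\varepsilon+2\varepsilon(\varepsilon+2).$$
Otherwise, (B1) gives $j'$ with $d_S(g_j,h_{j'})\le\varepsilon$. Since $|g_j|\in[j-2,j]$ and $|h_{j'}|\in[j'-2,j']$, we have $|j-j'|\le\varepsilon+2$. All letters between $h_j$ and $h_{j'}$ are then unpaired, and the same bound follows. This proves the claim.

Beaten words are recognised by a nondeterministic finite automaton that reads $w$ and guesses $u$. Its state records $d_j$, whether $*$ has occurred, and, if not, the result of comparing the two prefixes. On reading $a$, it may pass from $d$ to $d'$ using any letter $b$ that represents $d^{-1}ad'$.

Fix $d,d'$ and $i$. Only finitely many $a\in P_i$ have $d^{-1}ad'\in S\cup\{1\}$. If $d^{-1}ad'\in P_j$ for two different $a\in P_i$, then (9) gives $j=i$ and $d\in P_i$, and hence $d'\in P_i$. So, apart from finitely many $a\in P_i$, the transition exists exactly when $d,d'\in P_i$, and then $b$ is a $P_i$-letter.

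The comparison of $b$ with $a$ matters only if the prefixes agree so far. In that case $d=1$ and $b=ad'$. By translation invariance, the outcome is that of comparing $d'$ with $1$. Thus all but finitely many letters of $P_i$ have identical transitions.

Apply the subset construction, and also record which part of $\mathcal A$ contains the last letter. Delete the transitions that complete a beaten word or a pair of consecutive $P_i$-letters, and delete unreachable states. These operations preserve the property just proved. By the claim, the result is the required automaton. ∎

### 6.3 Proof of Theorem 2

We construct a system with exponent $\delta_\Gamma$.

*Geometry on the sphere.* Use the visual metric from $o$. For $\gamma\ne1$, let $\gamma^\pm$ be the endpoint of the ray from $o$ through $\gamma^{\pm1}o$. There are $\eta>0$ and $t_0\ge C_0$ such that:

- **(a)** If $|\gamma\gamma'|=|\gamma|+|\gamma'|$ and $\ell(\gamma),\ell(\gamma')\ge t_0$, then $\operatorname{dist}(\gamma^-,\gamma'^+)\ge6\eta$.
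- **(b)** If $\ell(\gamma)\ge t_0$, then $\gamma$ maps $\{\xi:\operatorname{dist}(\xi,\gamma^-)\ge\eta\}$ into the ball $B(\gamma^+,\eta)$. Its derivative on that set is $\asymp e^{-\ell(\gamma)}$.

Property (a) follows from Lemma 8 and the hyperbolic law of cosines in the triangle $\gamma^{-1}o,\,o,\,\gamma'o$. It determines $\eta$. Property (b) then holds after enlarging $t_0$, because $\gamma$ is a hyperbolic translation by $\ell(\gamma)$ composed with rotations about $o$.

*Blocks.* In each $P_i$, choose a cofinite set of *large* letters that act identically on the automaton and satisfy $\ell\ge t_0+C_0$. The finitely many remaining letters of $\mathcal A$ are *small*. By discreteness, there is $m_1\ge1$ such that $|\gamma|=m_1$ implies $\ell(\gamma)\ge t_0$.

A *block* is either $m_1$ small letters, or fewer than $m_1$ small letters followed by one large letter. Every word splits uniquely into blocks followed by a remainder of fewer than $m_1$ small letters. By Lemma 8, a geodesic word made of one or more blocks has $\ell\ge t_0$.

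A *move* is a state together with a block that can be read from it. Apart from finitely many, the moves fall into finitely many families. Each family has a fixed initial state and blocks $wp$, where $w$ is fixed and $p$ runs over the large letters of one $P_i$. Its terminal state is constant by Lemma 9. As $p\to\infty$,
$$(wp)^+\to w\xi_i,\qquad(wp)^-\to\xi_i.\tag{11}$$

Splitting finitely many members off each family, we partition the moves into finitely many *classes*. Each class $v$ is a singleton or a cofinite subfamily. By (11), we can arrange that there is a point $x_v$ with $\operatorname{dist}(\gamma^+,x_v)<\eta$ for every block $\gamma$ of $v$. Choose a Möbius map $\psi_v$ with coefficients in $\mathbb Q(i)$ such that $D_v=\psi_v(\overline{\mathbb D})$ satisfies
$$B(x_v,3\eta)\subset D_v\subset B(x_v,4\eta).$$

*The system.* Its vertices are the classes. Whenever the terminal state of $u$ is the initial state of $v$, draw an edge $u\to v$ for each block $\gamma$ of $u$, carrying the map $\psi_u^{-1}\gamma\psi_v$.

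The block $\gamma$ followed by a block of $v$ is geodesic. So by (a), $D_v$ is at distance at least $\eta$ from $\gamma^-$. By (b), $\gamma(D_v)\subset B(x_u,2\eta)$, and the edge map is strict.

Suppose $u$ is infinite. The point $\xi_i$ is easy or $\infty$, since it is the fixed point of a parabolic matrix with easy entries. Choose a Möbius map $\chi$ with easy coefficients and $\chi(\xi_i)=\infty$. Then $\chi P_i\chi^{-1}$ is the group of translations by an index set. The edge maps have the form $a(b(z)+\lambda)$, with
$$a=\psi_u^{-1}w\chi^{-1},\qquad b=\chi\psi_v .$$
By (11), $\xi_i\notin D_v$ and $w\xi_i$ lies in the interior of $D_u$. So $b$ has no pole in $\overline{\mathbb D}$, and $a(\infty)\in\mathbb D$. These edges form a cusp family of rank at most $r$.

*The exponent.* A path $\pi$ from $u$ to $v$ spells a normal word for some $\gamma$, and $\varphi_\pi=\psi_u^{-1}\gamma\psi_v$. This word followed by a block of $v$ is geodesic. So (a) and (b) give
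$$|\varphi_\pi'(0)|\asymp e^{-\ell(\gamma)}.$$
The path is determined by $\gamma$, its initial state and $v$. Therefore
$$\sum_lZ_l(s)\le C_s\sum_\gamma e^{-s\ell(\gamma)}.$$

Conversely, let $s>r/2$. A parabolic letter corresponding to translation by $\lambda$ has $e^{-\ell}\asymp|\lambda|^{-2}$, so the sum of $e^{-s\ell}$ over all blocks is finite. Every normal word with at least two blocks is the word of a path, followed by one block and one of finitely many remainders. Lemma 8 gives
$$\sum_\gamma e^{-s\ell(\gamma)}\le C_s\Bigl(1+\sum_lZ_l(s)\Bigr).$$

The two series thus converge for the same $s>r/2$. Since $\delta_\Gamma>r/2$, the system has exponent $\delta_\Gamma$. Proposition 6 completes the proof. ∎
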